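\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{hypthss}{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}

\begin{document}
\title{Sharp bounds for dense clusters of primes in subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Maynard showed that $\gg\log k$ out of $k$ admissible linear functions often take values in any well-distributed set of primes. We determine the trade-off between the size of such clusters and their frequency. With level of distribution $\theta$, relative density $\delta$ and $k=\lambda\log x$, we find $(1-o(1))\delta(\sqrt{\theta/2}+\sqrt{e^\gamma\lambda})^2\log K$ primes with frequency $(\log x)^{-K}$, for every large $K\le\min(k,\log x)$ and under a weaker hypothesis. A mild local condition raises the frequency to $\min(1/2,\lambda)^K$. For $\theta<1/2$ we construct sets of primes showing that this is best possible. We also deduce unconditional results on primes in very short intervals.
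\end{abstract}
\maketitle

\section{Introduction}
A set $\cL=\{L_1,\dots,L_k\}$ of distinct linear functions $L_i(n)=a_in+b_i$ with positive integer coefficients is \emph{admissible} if no prime divides $L_1(n)\cdots L_k(n)$ for every $n$. The prime $k$-tuples conjecture predicts that the $L_i(n)$ are then all prime infinitely often. Maynard \cite{Small} and Tao proved that $\gg\log k$ of them are.

In \cite{Dense}, Maynard made this into a general quantitative theorem. Suppose that $n\in[x,2x)$ is restricted to a set $\cA$, that the primes are restricted to a set $\cP$ of relative density $\delta$, and that both sets are well-distributed in arithmetic progressions to moduli up to $x^\theta$. He showed that at least $C^{-1}\delta\log k$ of the $L_i(n)$ lie in $\cP$ for a proportion $\gg(\log x)^{-k}e^{-Ck}$ of these $n$.

For fixed $k$, the Hardy--Littlewood heuristic suggests that $m$ primes occur with frequency $(\log x)^{-m}$. Maynard's exponent is exponentially larger than $m$, and he remarked that his method seemed unable to avoid such a loss. His bound also does not reflect the fact that clusters should become larger and more common as $k$ approaches $\log x$.

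We strengthen Maynard's theorem in its hypothesis, in the number of primes and in the frequency. We then show that the new theorem is sharp in all three respects. In particular, the heuristic frequency is false for general well-distributed sets of primes.

\section{Well-distributed sets}
We use the notation of \cite{Dense}. For a set of integers $\cA$, a set of primes $\cP$ and $L(n)=l_1n+l_2$, put $\phi_L(q)=\phi(l_1q)/\phi(l_1)$ and
\begin{align*}
\cA(x)&=\cA\cap[x,2x),&\cA(x;q,a)&=\{n\in\cA(x):n\equiv a\ (\mathrm{mod}\ q)\},\\
\cP_{L,\cA}(x)&=L(\cA(x))\cap\cP,&\cP_{L,\cA}(x;q,a)&=L(\cA(x;q,a))\cap\cP.
\end{align*}
Throughout, $x$ and $B$ are positive integers and $\cA(x)$ is non-empty.

\begin{hypthss}\label{hyp} $(\cA,\cL,\cP,B,x,\theta,K)$.
\begin{enumerate}
\item We have
\[\sum_{q\le x^\theta}\max_a\Bigl|\#\cA(x;q,a)-\frac{\#\cA(x)}{q}\Bigr|\le\frac{\#\cA(x)}{(\log x)^K}.\]
\item For each $L\in\cL$ we have
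\[\sum_{\substack{q\le x^\theta\\(q,B)=1}}\max_{(L(a),q)=1}\Bigl|\#\cP_{L,\cA}(x;q,a)-\frac{\#\cP_{L,\cA}(x)}{\phi_L(q)}\Bigr|\le\frac{\#\cA(x)}{(\log x)^K}.\]
\end{enumerate}
\end{hypthss}
We shall apply this with $K\le k$. The hypothesis in \cite{Dense} has the exponent $100k^2$, and it includes a third condition which we do not need:
\begin{equation}\label{eq:third}
\#\cA(x;q,a)\ll\#\cA(x)/q\qquad(q<x^\theta).
\end{equation}
As in \cite{Dense}, the density of $\cP$ is measured by a number $\delta$ such that
\begin{equation}\label{eq:density}
\frac1k\frac{\phi(B)}{B}\sum_{i=1}^k\frac{\phi(a_i)}{a_i}\#\cP_{L_i,\cA}(x)\ge\delta\frac{\#\cA(x)}{\log x}.
\end{equation}
We call $\cL$ \emph{$K$-regular} (for the given $B$) if every $S\subseteq\{1,\dots,k\}$ with $\#S\le K$ satisfies
\[\sum_{j\notin S}\frac{\Delta_{S,j}}{\phi(\Delta_{S,j})}\le Kk,\qquad\text{where}\quad\Delta_{S,j}=Ba_j\prod_{i\in S}a_i|a_ib_j-a_jb_i|.\]
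This is a mild condition, since the summands typically have size $O(\log K)$.

\section{Main Results}
Let $\gamma$ be Euler's constant, and write
\[N(n)=\#\{i:L_i(n)\in\cP\},\qquad\lambda=\frac{k}{\log x},\qquad M=\Bigl(\sqrt{\theta/2}+\sqrt{e^\gamma\lambda}\Bigr)^2\log K.\]

\begin{thrm}\label{thm:main}
Let $\alpha>0$ and $0<\theta,\epsilon<1$. There is a constant $C=C(\alpha,\theta,\epsilon)$ with the following property. Let $\cL$ be admissible, with $k\le(\log x)^\alpha$ and $a_i,b_i,B\le\exp((\log x)^\alpha)$, and let $C\le K\le\min(k,\log x)$. Assume Hypothesis \ref{hyp}, and assume \eqref{eq:density} with $\delta\ge1/K$. Then
\[\#\{n\in\cA(x):N(n)\ge(1-\epsilon)\delta M\}\ge\frac{\#\cA(x)}{(\log x)^K}.\]
If $\cL$ is $K$-regular, the right side may be replaced by $\min(1/2,\lambda)^K\#\cA(x)$.

If $\cP$ is the set of all primes, $a_1=\dots=a_k\le\alpha$ and $b_i\le(\log x)/(\log K)^2$ for all $i$, then the same bounds hold with the primes required to be consecutive.
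\end{thrm}

The choice $K=k^{1/(2+\alpha)}$ already gives every assertion of \cite[Theorem 3.1]{Dense}, with a larger count. For $k\le\log x$, the choice $K=k^{1-\epsilon}$ gives $(1-2\epsilon)(\theta\delta/2)\log k$ primes with frequency $(\log x)^{-k^{1-\epsilon}}$. When $k$ is fixed, the constant $\theta/2$ is the one supplied by \cite{Small}. The new features are the weaker hypothesis, the uniformity, and the dependence on $\lambda$ of both the number of primes and the frequency. The second bound needs some local condition: if $L_i(n)=n+1+i\prod_{p\le k}p$, then $N(n)=0$ outside a set of density $O(1/\log k)$.

\begin{thrm}\label{thm:sharp}
Let $0<\theta<1/2$, $0<\delta\le1$ and $0<\epsilon<1$, and let $K$ be large in terms of these. For infinitely many $x$, and every $k$ with $K\le k\le K\log x$, there are a set of integers $\cA$, a set of primes $\cP$, and an admissible set $\cL$ of size $k$ with $a_i,b_i\le\exp((\log x)^{15})$, such that the following hold with $B=1$.
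\begin{enumerate}
\item $\cL$ is $K$-regular, \eqref{eq:density} holds, and Hypothesis \ref{hyp} holds even with $(\log x)^{3/7}$ in place of $K$. If $\theta<1/3$, then \eqref{eq:third} also holds, with a constant independent of $x$ and $k$.
\item We have
\[\#\{n\in\cA(x):N(n)>(1+\epsilon)\delta M\}<\min(1/2,\lambda)^K\#\cA(x).\]
\item If $k\le(\log x)^{1-\epsilon}$, the set in (2) has fewer than $\#\cA(x)/(\log x)^K$ elements. When it is deleted from $\cA$, both \eqref{eq:density} and Hypothesis \ref{hyp} (with exponent $K$) remain true.
\end{enumerate}
\end{thrm}

Thus, in this range, $1-\epsilon$ cannot be replaced by $1+\epsilon$ in Theorem \ref{thm:main}. For example, suppose that we seek $m$ primes among a fixed, arbitrarily large, number of functions. The best frequency which can be guaranteed in the setting of Theorem \ref{thm:main} is $(\log x)^{-E(m)}$, where
\[E(m)=\exp\Bigl(\frac{(2+o(1))m}{\theta\delta}\Bigr)\qquad(m\to\infty).\]
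By part (3), the same formula gives the power of $\log x$ that must be saved in Hypothesis \ref{hyp} to guarantee a single cluster.

Theorem \ref{thm:sharp} has two limitations. It does not treat $\theta\ge1/2$. Also, its coefficients are allowed in Theorem \ref{thm:main} but exceed the bound $x^\alpha$ imposed in \cite{Dense}, and we do not know whether they can be taken that small.

We give two unconditional applications.

\begin{thrm}\label{thm:intervals}
Let $\epsilon>0$, $y\le(\log x)^2$ and $C(\epsilon)\le K\le\min(y,\log x)$. Then at least $x/(\log x)^K$ integers $n\in[x,2x)$ satisfy
\[\pi(n+y)-\pi(n)\ge(1-\epsilon)\Bigl(\frac12+\sqrt{\frac{e^\gamma y}{\log x\,\log y}}\Bigr)^2\log K.\]
\end{thrm}
In particular, the bound $\gg\log y$ of \cite[Theorem 3.2]{Dense} becomes $(1/4-o(1))\log y$ as $y\to\infty$, uniformly for $y\le\log x$. (For fixed $y$, Stadlmann \cite{Stadlmann} has the better constant $1/3.8075$.) For $y=\tau\log x\log\log x$ we obtain $(1/2+\sqrt{e^\gamma\tau}+o(1))^2\log\log x$ primes, whereas Maier's method \cite{Maier} gives $(e^\gamma\tau+o(1))\log\log x$.

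\begin{thrm}\label{thm:proportion}
Let $\epsilon,\tau>0$ and $K\ge C(\epsilon)$. For all large $x$, at least $\min(1/2,\tau)^Kx$ integers $n\in[x,2x)$ satisfy
\[\pi(n+\tau\log x)-\pi(n)\ge(1-\epsilon)\bigl(\sqrt\tau+\tfrac12\sqrt{\log K}\bigr)^2.\]
\end{thrm}
For small $\tau$, frequencies of the shape $(\tau/2)^{\exp(Cm)}$ for $m$ primes were obtained from Maynard's weights by Mastrostefano \cite{Mastrostefano}, Radomskii \cite{Radomskii} and Sono \cite{Sono}. These authors also prescribe the exact number of primes or their residue class. Theorem \ref{thm:proportion} has $C=4+o(1)$, and it improves as $\tau$ grows.

\section{Notation}
The letter $p$ denotes a prime, and $P=\prod_{p\le x^2}p$. For a function of $n$ modulo $P$, we write $\E$ for its mean. We write $\E_i$ for its mean over the classes in which $L_i(n)$ has no prime factor $p\le x^2$ with $p\nmid B$. The residues of $n$ modulo distinct primes are independent under both averages. For $\br\in\mathbb N^k$ we put $r=\prod_jr_j$ and $S(\br)=\{j:r_j>1\}$.

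In Sections \ref{sec:theorems}--\ref{sec:prop}, $o(1)$ tends to zero as $K\to\infty$, uniformly in everything but $\alpha$, $\theta$ and a small constant $\eta>0$. Implied constants may depend on these three numbers. Note that $x\ge e^K$.

Let $\Xi(h)=\prod_{p\mid h,\,p>K^2}(1-1/p)^{-K}$. Mertens' theorem and the inequality of the means show that, for $1\le s\le K$,
\begin{equation}\label{eq:Xi}
\prod_{p\le K^2\text{ or }p\mid h_1\cdots h_s}\Bigl(1-\frac1p\Bigr)^{-1}\ll\frac{\log K}{s}\sum_{i=1}^s\Xi(h_i).
\end{equation}
Moreover, $\sum_{h\le H}\Xi(h)\le H\prod_{p>K^2}(1+O(K/p^2))\ll H$.

\section{Outline}
As in the GPY method, we seek weights $w_n\ge0$ for which the weighted mean of $N(n)$ is large. Ours are truncations of $f(n)^2$, where $f$ is a sum over small subsets of $\cL$ of nearly orthonormal divisor sums. Each term involves fewer than $K$ of the $L_i$, so $K$ rather than $k$ governs the error terms and the size of $w_n$. When $L_i(n)$ is prime, the terms involving $L_i$ reinforce those which do not, and this produces the two square roots in $M$.

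The profile $1/\log r$ of our coefficients and the concentration argument come from \cite{Small}. Deducing a count from a pointwise bound for $w_n$ follows \cite{Dense}. Goldston, Pintz and Y\i ld\i r\i m \cite{GPY} combined their sieve with Maier's method, and obtained an expression of the same shape as $M$. Related weights occur in recent work on large gaps \cite{OpenAI,Radomskii2}.

For Theorem \ref{thm:sharp}, we note that usually only a bounded number of the $L_i(n)$ are free of small prime factors. The larger prime factors of these behave like Poisson variables. In Section \ref{sec:poisson} we show, by an entropy argument and duality, that their distribution can be changed so as to remove all large clusters without affecting any progression of modulus up to $x^\theta$. (Duality and Poisson models in sieve theory go back to Selberg \cite{Selberg}; see also Brady \cite{Brady}.) In Section \ref{sec:sharp} we realize the new distribution with actual primes by choosing $\cL$ at random.

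\section{Proof of Theorems \ref{thm:main}, \ref{thm:intervals} and \ref{thm:proportion}}\label{sec:theorems}
For the applications we relax two assumptions.
\begin{enumerate}
\item[(a)] Instead of admissibility, we ask that $(a_i,b_i)=1$ for all $i$ and that $\prod_iL_i$ has no fixed prime divisor $p\le K$.
\item[(b)] Instead of Hypothesis \ref{hyp}(2), we ask for real functions $\varrho_i$ modulo $P$ with $|\varrho_i-1|\le\eta$ and
\[\sum_{\substack{q\le x^\theta\\(q,B)=1}}\mu^2(q)\max_a\Bigl|\#\cP_{L_i,\cA}(x;q,a)-\#\cP_{L_i,\cA}(x)\E_i[\varrho_i\one_{n\equiv a\,(q)}]\Bigr|\le\frac{\#\cA(x)}{(\log x)^K}.\]
\end{enumerate}
Hypothesis \ref{hyp}(2) gives (b) with $\varrho_i=1$.

\begin{prpstn}\label{prop:weights}
Let $0<\eta\le1/20$. Assume the conditions of Theorem \ref{thm:main}, relaxed as in (a) and (b), with $C$ large in terms of $\alpha,\theta,\eta$. Put $\sigma=K$ if $\cL$ is $K$-regular, and $\sigma=K\log\log x$ otherwise. There are weights $w_n\ge0$, for $n\in\cA(x)$, such that:
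\begin{enumerate}
\item $N(n)w_n\le(1+\lambda)\min(1,\lambda)^{-K^{1-\eta}}\exp(K^{1-\eta}\log^2\sigma)$;
\item $\sum_nw_n\le(1+\eta)\#\cA(x)$;
\item $\sum_nN(n)w_n\ge(1-10\eta)\delta M\#\cA(x)$.
\item Suppose that $a_i=a\le\alpha$ and $b_i\le H=(\log x)/(\log K)^2$ for all $i$. Let $N'(n)$ count the primes $an+b$ with $1\le b\le H$ and $b\notin\{b_1,\dots,b_k\}$. Then $\sum_nN'(n)w_n\le\eta\#\cA(x)$.
\end{enumerate}
\end{prpstn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the theorem with the relaxed assumptions. Take $\eta=\epsilon/20$ and $m=(1-\epsilon)\delta M$, and put $N'=0$ unless consecutive primes are required. Since $\delta M\gg(1+\lambda)(\log K)/K$, we have
\[\sum_{n\in\cA(x)}\bigl(N(n)-m-mN'(n)\bigr)w_n\ge(\epsilon-12\eta)\delta M\#\cA(x)\ge\frac{1+\lambda}{K}\#\cA(x).\]
A positive term has $N(n)>m(1+N'(n))$. In the consecutive case the primes $L_i(n)$ form at most $1+N'(n)$ runs of consecutive primes, so some run is longer than $m$. By part (1) of the proposition, the number of positive terms is at least
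\[K^{-1}\min(1,\lambda)^{K^{1-\eta}}\exp(-K^{1-\eta}\log^2\sigma)\#\cA(x).\]
If $\sigma=K$, this exceeds $\min(1/2,\lambda)^K\#\cA(x)$. It always exceeds $(\log x)^{-K}\#\cA(x)$, because $\lambda\ge1/\log x$ and $\log^2\sigma\ll(\log K)^2\log\log x$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:intervals} and \ref{thm:proportion}]
Let $\eta$ be small in terms of $\epsilon$. Take $\cA=\mathbb N$, $\cP$ the set of all primes, $\theta=1/2-\eta$, and $L_i(n)=n+h_i$ with $h_i\le(\log x)^2$. We use the relaxed Theorem \ref{thm:main} with $K'=K^{1-\eta}\le(\log x)^{1-\eta}$ in place of $K$. Hypothesis \ref{hyp}(1) is trivial. We now check (b).

Put $Q_1=\exp((\log x)^{1-\eta/2})$ and $\pi_\chi=\sum_{x\le p-h_i<2x}\chi(p)$. Gallagher \cite[Theorem 7]{Gallagher} proved that
\[\sum_{1<d\le Q}\sideset{}{^*}\sum_{\chi\ (d)}\Bigl|\sum_{t<p\le t+h}\chi(p)\log p\Bigr|\ll h\exp\Bigl(-c\frac{\log t}{\log Q}\Bigr)\]
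for $\exp(\sqrt{\log t})\le Q\le t^c$ and $t/Q\le h\le t$, with an absolute constant $c>0$. The sum is over primitive characters, omitting at most one real character whose $L$-function has a zero within $O(1/\log Q)$ of $1$. Take $Q=Q_1$. Let $B$ be the largest prime factor of the omitted conductor, or $B=1$ if there is none. That conductor tends to infinity and is squarefree apart from a factor of at most $4$. So $\phi(B)/B=1+o(1)$, and we may take $\delta=1-\eta$. By partial summation,
\[\varrho_i(n):=\frac1{\#\cP_{L_i,\cA}(x)}\sum_{\substack{d\le Q_1\\(d,B)=1}}\mu^2(d)\sideset{}{^*}\sum_{\chi\ (d)}\overline\chi(L_i(n))\pi_\chi=1+o(1).\]
By orthogonality of characters, the left side of (b) is
\[\ll\log x\sum_{Q_1<d\le x^\theta}\frac1{\phi(d)}\sideset{}{^*}\sum_{\chi\ (d)}|\pi_\chi|\ll\Bigl(\frac x{Q_1}+x^{5/6}+x^{1/2+\theta}\Bigr)(\log x)^{O(1)},\]
where the last bound is the large sieve estimate of \cite[Chapter 28]{Davenport}. This is less than $x(\log x)^{-K'}$, so (b) holds.

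For Theorem \ref{thm:intervals}, let the $h_i$ be the primes in $(2y/\log y,y]$. Then $\cL$ is admissible and $k=(1+o(1))y/\log y\ge K'$, and the result follows.

For Theorem \ref{thm:proportion}, let the $h_i$ be the positive integers up to $\tau\log x$ with no prime factor $p\le K'$. Then (a) holds and $e^\gamma\lambda\log K'=(1+o(1))\tau$. By \eqref{eq:Xi}, the sums in the definition of regularity are $\ll\tau\log x\log K\ll k\log^2K$, so $\cL$ is $K'$-regular. Finally, $\min(1/2,\lambda)^{K'}\ge\min(1/2,\tau)^K$.
\end{proof}

\section{Initial Considerations}
We now work under the assumptions of Proposition \ref{prop:weights}. By regularity, or by the bound $\Delta_{S,j}/\phi(\Delta_{S,j})\ll\log\log x$, we have
\begin{equation}\label{eq:sigma}
\sum_{j\notin S}\frac{\Delta_{S,j}}{\phi(\Delta_{S,j})}\le\sigma k\qquad(\#S\le K).
\end{equation}
Put
\begin{gather*}
D=\lfloor K^{1-3\eta}\rfloor,\qquad D_1=K^{1-2\eta},\qquad Z=D_1\log\sigma,\qquad z=x^{1/Z},\\
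R=x^{(1-\eta)\theta/2},\qquad R_1=x^{K^{-\eta}},\qquad W=\prod_{p\le D_1,\ p\nmid B}p.
\end{gather*}
Then $Z\le\sigma$ and $\log z\ge(\log x)^\eta$. Let $V=\prod_{p\le z}(1-1/p)\asymp Z/\log x$, and let $V_i$ be the same product restricted to $p\nmid a_iB$. Then
\begin{equation}\label{eq:Vi}
\frac V{V_i}\ge\frac{\phi(a_i)\phi(B)}{a_iB}\qquad\text{and}\qquad\frac V{V_i}\ge\frac1{2\sigma},
\end{equation}
the second bound coming from \eqref{eq:sigma} with $S=\{i\}$.

Fix $v_0$ with every $L_j(v_0)$ coprime to $W$. Let $\chi_S$ be the indicator of those $n\equiv v_0\pmod W$ for which no $L_j(n)$ with $j\in S$ has a prime factor $p\le z$, $p\nmid B$. Put $e_S=\E\chi_S$. Then $\chi_S\chi_{S'}=\chi_{S\cup S'}$ and $\E_i\chi_S=e_{S\cup\{i\}}/V_i$.

Call a prime \emph{good} if it lies in $(z,x]$ and does not divide $B\prod_ia_i\prod_{i<j}(a_ib_j-a_jb_i)$. The $L_j$ have distinct roots modulo a good prime, and only $(\log x)^{O(1)}$ primes in $(z,x]$ are not good. Call an integer good if it is a product of distinct good primes. Since $Z/D\to\infty$, the fundamental lemma of the sieve shows that there are $(1+o(1))Vt$ good integers $r\le t$ whenever $x^{1/D}\le t\le x$. They satisfy $\phi(r)=(1+o(1))r$. Let $\mathcal R$ be the set of good integers in $(x^{1/D},R_1]$. Partial summation gives
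\begin{align*}
A_1&:=\sum_{r\in\mathcal R}\frac1{\phi(r)\log r}=(1-4\eta+o(1))V\log K,\\
A_2&:=\sum_{r\in\mathcal R}\frac1{\phi(r)\log^2r}\ll\frac{VD}{\log x}.
\end{align*}
These estimates persist if $r$ must be coprime to a given integer up to $x$. Put $\beta=(1-2\eta)\theta/(2\lambda A_1)$, so that $\beta\ll(\log x)/\lambda$ and $k\beta A_2=o(D)$.

Let $\varpi$ be the law of a random vector $\br$ with independent coordinates, each equal to $r\in\mathcal R$ with probability $\beta/(\phi(r)\log^2r)$, and equal to $1$ otherwise. Then $\#S(\br)$ has mean $o(D)$. The sum $\sum_j\log r_j$ has mean $(1-2\eta)(\theta/2)\log x$ and variance at most $\log R_1\log x$. The probability that two coordinates share a factor is $\ll(k\beta Z)^2/z=o(1)$. Hence, for each $i$, with probability $1-o(1)$ we have
\begin{equation}\label{eq:typical}
r_i=1,\qquad\#S(\br)<D,\qquad r\le R/R_1,\qquad\mu^2(r)=1.
\end{equation}

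Let $\mathcal D$ be the set of $\br$ in the support of $\varpi$ with $\#S(\br)\le D$, $r\le R$ and $\mu^2(r)=1$. Define
\[\psi_{p,j}(n)=\frac{1-p\one_{p\mid L_j(n)}}{\sqrt{p-1}},\qquad\Psi_\br=\prod_j\prod_{p\mid r_j}\psi_{p,j},\]
and let $\omega_j(n)$ count the good primes $p\le R_1$ dividing $L_j(n)$. If $\lambda\le K$, we put
\[f=\sum_{\br\in\mathcal D}\Bigl(\frac{\varpi(\br)}{e_{S(\br)}}\Bigr)^{1/2}\chi_{S(\br)}\Psi_\br,\qquad\Omega=\sum_{j=1}^k\chi_{\{j\}}(1+\omega_j).\]
If $\lambda>K$, we simply put $f=W^{1/2}\chi_\emptyset$ and $\Omega=\sum_j\chi_{\{j\}}$. In both cases $N(n)\le\Omega(n)$ whenever $n\in\cA(x)$ and $f(n)\ne0$.

A \emph{basic function} is a function $\chi_S\prod_{j\in S}\one_{d_j\mid L_j(n)}$, where $\#S\le2D+2$ and $d=\prod_jd_j\le x^{\theta-\eta\theta/2}$ is good. On expanding, $f$, $f^2$ and $\Omega^2f^2$ become linear combinations of basic functions. For such a combination $F$, we let $\overline F$ be the result of replacing each coefficient by its absolute value.

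\section{Preparatory Lemmas}
\begin{lmm}\label{lem:singular}
For $\#S\le5D$ and $i\notin S$ we have
\[\frac{e_{S\cup\{i\}}}{e_S}\ge(1-2\eta+o(1))e^\gamma V\log K,\qquad\sum_{j\notin S}\frac{e_{S\cup\{j\}}}{e_S}\le\lambda\sigma^3.\]
In particular, $e_S\ge W^{-1}(\log x)^{-\#S}$.
\end{lmm}
\begin{proof}
Each ratio $e_{S\cup\{j\}}/e_S$ is a product over $D_1<p\le z$ of factors between $1-1/(p-5D)$ and $1$. Since $D=o(D_1)$, Mertens' theorem gives the first bound. The factor at $p$ is at most $1-1/p$ unless $p\mid\Delta_{S,j}$. So the ratio is $\ll V(\log K)\Delta_{S,j}/\phi(\Delta_{S,j})$, and \eqref{eq:sigma} gives the second bound.
\end{proof}

\begin{lmm}\label{lem:orth}
For real coefficients $c_\br$ supported on vectors with $r\le x$ good,
\[\E\Bigl(\sum_\br c_\br\Psi_\br\Bigr)^2=(1+o(1))\sum_\br c_\br^2.\]
The same holds for $\E_i$ if $r_i=1$ throughout.
\end{lmm}
\begin{proof}
Under either average, the relevant $\psi_{p,j}$ have mean $O(p^{-3/2})$ and mean square $1+O(1/p)$. For $j\ne j'$ the product $\psi_{p,j}\psi_{p,j'}$ has mean $O(1/p)$. So the Gram matrix $(g_{\br,\bs})$ of the $\Psi_\br$ has diagonal entries $1+o(1)$, and
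\[\sum_\bs|g_{\br,\bs}|\Bigl(\frac rs\Bigr)^{1/2}\le\prod_{p>z}\bigl(1+O(k/p^2)\bigr)\prod_{p\mid r}\bigl(1+O(k/p)\bigr)=1+o(1).\]
By Schur's test, the off-diagonal part has norm $o(1)$.
\end{proof}

\begin{lmm}\label{lem:size}
Let $\lambda\le K$. The coefficient in $f$ of a basic function with index set $S$ has size at most $W^{1/2}(\sigma^2\lambda^{-1/2})^{\#S}$. Moreover,
\begin{gather*}
f^2\le W\sigma^{4D}\min(1,\lambda)^{-D}(1+\Omega)^{2D+2Z},\\
\E\bigl[(1+\Omega^{2D})\overline f^{\,2}\bigr]\le\sigma^{O(D)},\qquad\E_i\overline f^{\,2}\le\sigma^{O(D)}/\lambda.
\end{gather*}
\end{lmm}
\begin{proof}
The coefficient has size at most
\[e_S^{-1/2}\prod_{j\in S}\sum_{r\in\mathcal R,\ d_j\mid r}\frac{\beta^{1/2}d_j}{\phi(r)\log r}.\]
Each inner sum is at most $\beta^{1/2}(D/\log x)\prod_{z<p\le x}(1-1/p)^{-1}\ll DZ(\lambda\log x)^{-1/2}$. Lemma \ref{lem:singular} now gives the first claim. Since $d$ has at most $Z$ prime factors, at most $(1+\Omega(n))^{D+Z}$ of the basic functions in $f$ are non-zero at $n$. This gives the bound for $f^2$.

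Next, we have
\begin{align*}
\overline f&\le W^{1/2}\sum_{\#S\le D}\chi_S\prod_{j\in S}\sigma^2\lambda^{-1/2}2^{\omega_j},\\
\chi_\emptyset+\Omega^{2D}&\le(2D)!\sum_{\#S\le2D}\chi_S\prod_{j\in S}e^{1+\omega_j}.
\end{align*}
Multiplying out and using $\max(1,1/\lambda)\le\sigma/\lambda$, we find that
\begin{equation}\label{eq:majorant}
(1+\Omega^{2D})\overline f^{\,2}\le\sigma^{O(D)}W\sum_{\#S\le4D}\lambda^{-\#S}\chi_S\prod_{j\in S}11^{\omega_j}.
\end{equation}
Under either average, the last product is independent of $\chi_S$ and has mean at most $Z^{O(D)}$. Lemma \ref{lem:singular} gives $W\sum_{\#S=l}e_S\le(\lambda\sigma^3)^l$, which proves the bound for $\E$. It also gives
\[W\sum_{\#S=l,\ i\notin S}\E_i\chi_S\le\frac{We_{\{i\}}}{V_i}(\lambda\sigma^3)^l\le\frac W{\phi(W)}(\lambda\sigma^3)^l.\]
Adding $i$ to $S$ leaves $\E_i\chi_S$ unchanged and costs one factor $1/\lambda$ in \eqref{eq:majorant}. This proves the bound for $\E_i$.
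\end{proof}

\begin{lmm}\label{lem:transfer}
Let $F$ be a combination of basic functions with coefficients of size at most $(\log x)^{O(D_1)}$. For some $c=c(\theta,\eta)>0$ we have
\[\Bigl|\sum_{n\in\cA(x)}F(n)-\#\cA(x)\E F\Bigr|\le e^{-cZ}\#\cA(x)\E\overline F+\frac{\#\cA(x)}{(\log x)^{K/2}}\]
and
\begin{multline*}
\Bigl|\sum_{n\in\cA(x)}\one_\cP(L_i(n))F(n)-\#\cP_{L_i,\cA}(x)\E_i[\varrho_iF]\Bigr|\\
\le e^{-cZ}\#\cP_{L_i,\cA}(x)\E_i\overline F+\frac{\#\cA(x)}{(\log x)^{K/2}}.
\end{multline*}
\end{lmm}
\begin{proof}
We use the Brun--Hooley sieve \cite{FH}, arranged so that the moduli have few prime factors. Fix $S$. For $\nu\ge0$ let $z_\nu=z^{\exp(1-2^\nu)}$. Let $h_\nu(n)$ count the primes $p\in(z_{\nu+1},z_\nu]$, $p\nmid WB$, which divide $\prod_{j\in S}L_j(n)$. Only indices with $2^\nu\ll\log\log x$ occur. Under either average, $h_\nu$ has mean $O(2^\nu D)$ and vanishes with probability at least $\exp(-O(2^\nu D))$.

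Put $l_\nu=2\lceil cZ+C_12^\nu D\rceil$, with $C_1$ a large constant, and define
\[U_\nu=\sum_{l=0}^{l_\nu}(-1)^l\binom{h_\nu}l,\quad U^+=\prod_\nu U_\nu,\quad U^-=U^+-\sum_\nu\binom{h_\nu}{l_\nu+1}\prod_{\nu'\ne\nu}U_{\nu'}.\]
Bonferroni's inequalities give $0\le U_\nu-\one_{h_\nu=0}\le\binom{h_\nu}{l_\nu+1}$, and hence $U^-\le\prod_\nu\one_{h_\nu=0}\le U^+$. The binomial coefficient has mean at most $O(2^\nu D)^{l_\nu+1}/(l_\nu+1)!$, which is at most $e^{-l_\nu}\Pr(h_\nu=0)$. So replacing the sifting condition in a basic function $g$ by $U^\pm$ gives functions $g^-\le g\le g^+$ with
\[\E(g^+-g^-)\le e^{-cZ}\E g,\qquad\E_i[\varrho_i(g^+-g^-)]\le e^{-cZ}\E_ig.\]

Expand $g^\pm$ as a signed sum of indicators of residue classes. The moduli are squarefree and coprime to $B$. They have the form $q=Wdd'$, where $d'$ is composed of primes up to $z$ and $d'\le\prod_\nu z_\nu^{l_\nu+1}\le z^{O(cZ+D)}$. Thus $q\le x^\theta$ if $c$ is small. The number of prime factors of $dd'$ is
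\[\ll Z\log\log\log x+D\log\log x\ll D_1\log K\log\log x.\]
Each of these primes allows at most $2D+2$ residue classes, and there are $(\log x)^{O(D)}$ sets $S$. So, over all $g$ in $F$, the coefficients attached to a given modulus have total size at most $(\log x)^{O(D_1\log^2K)}\le(\log x)^{K/2}$. Hypothesis \ref{hyp}(1) and assumption (b) complete the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:weights}}\label{sec:prop}
We first show that
\begin{equation}\label{eq:model}
\E f^2=1+o(1),\quad\E_if^2\ge(1-7\eta)\frac V{V_i}\frac M\lambda,\quad\E[\Omega^2f^2]\le\sigma^{O(1)}(1+\lambda)^2.
\end{equation}
If $\lambda>K$, then $M/\lambda=(1+o(1))e^\gamma\log K$, and all three claims follow from Lemma \ref{lem:singular}. So let $\lambda\le K$. We condition on the residues of $n$ modulo the primes up to $z$ and apply Lemma \ref{lem:orth}. This gives $\E f^2=(1+o(1))\varpi(\mathcal D)=1+o(1)$. By H\"older's inequality and Lemma \ref{lem:size},
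\[\E[\Omega^2f^2]\le(\E f^2)^{1-1/D}\bigl(\E[\Omega^{2D}f^2]\bigr)^{1/D}\le\sigma^{O(1)}.\]

On the support of $\E_i$ we have $\psi_{p,i}=(p-1)^{-1/2}$ and $\chi_{S\cup\{i\}}=\chi_S$. There we may therefore write $f=\sum_{s_i=1}c_\bs\chi_{S(\bs)}\Psi_\bs$. Suppose that $\bs$ satisfies \eqref{eq:typical}, and put $S=S(\bs)$. Replacing $s_i$ by any $r\in\mathcal R$ coprime to $s$ gives a vector in $\mathcal D$ of mass at least $\varpi(\bs)\beta/(\phi(r)\log^2r)$. Hence
\[c_\bs\ge\varpi(\bs)^{1/2}\Bigl(e_S^{-1/2}+(1+o(1))\beta^{1/2}A_1e_{S\cup\{i\}}^{-1/2}\Bigr).\]
Applying Lemma \ref{lem:orth} and keeping only these $\bs$, we obtain
\[\E_if^2\ge\frac{1+o(1)}{V_i}\sum_\bs\varpi(\bs)\Bigl(\sqrt{e_{S\cup\{i\}}/e_S}+\beta^{1/2}A_1\Bigr)^2.\]
These $\bs$ have total mass $1-o(1)$, and $\beta A_1^2\ge(1-6\eta+o(1))\theta V(\log K)/(2\lambda)$. Lemma \ref{lem:singular} completes the proof of \eqref{eq:model}.

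We now apply Lemma \ref{lem:transfer} to $f^2$ and $\Omega^2f^2$. Their coefficients are small enough by Lemma \ref{lem:size}, since a basic function arises at most $e^{O(Z)}=(\log x)^{O(D_1)}$ times on multiplying out. For $\lambda\le K$, the errors are negligible by Lemma \ref{lem:size} and \eqref{eq:Vi}, because $e^{-cZ}=\sigma^{-cD_1}$ and $D=o(D_1)$. For $\lambda>K$ they are negligible because $\overline f=f$. Using \eqref{eq:density}, \eqref{eq:Vi} and $\varrho_i\ge1-\eta$, and summing over $n\in\cA(x)$, we obtain
\begin{gather*}
\sum f^2\le(1+\eta)\#\cA(x),\qquad\sum Nf^2\ge(1-9\eta)\delta M\#\cA(x),\\
\sum\Omega^2f^2\le\sigma^{C_2}(1+\lambda)^2\#\cA(x)
\end{gather*}
for a constant $C_2$. Define $w_n=f(n)^2$ if $\Omega(n)\le\sigma^{C_2+1}(1+\lambda)$, and $w_n=0$ otherwise. Since $N\le\Omega$ on the support of $f$, the discarded $n$ contribute at most $\sigma^{-1}(1+\lambda)\#\cA(x)\le\eta\delta M\#\cA(x)$ to $\sum Nf^2$. This proves (2) and (3). By the pointwise bound of Lemma \ref{lem:size}, or trivially if $\lambda>K$,
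\[N(n)w_n\le(1+\lambda)\min(1,\lambda)^{-D}\sigma^{O(Z)},\]
which proves (1).

For (4), note that $\lambda\le1$. We need only consider $L_0(n)=an+b$ with $(a,b)=(L_0(v_0),W)=1$. Good primes remain good when $L_0$ is adjoined to $\cL$. Let $\chi^{(b)}$ be the indicator that $L_0(n)$ has no prime factor up to $z$. Let $f_b$ be obtained from $f$ by multiplying the term indexed by $\br$ by
\[\frac{\chi^{(b)}}{G_r}\sum_{r_0}\frac{\prod_{p\mid r_0}\psi_{p,0}}{\phi(r_0)^{1/2}},\qquad G_r=\sum_{r_0}\frac1{\phi(r_0)}\gg V\log x.\]
Here $r_0\le x^{\eta\theta/4}$ runs over the good integers coprime to $r$. Then $f_b(n)=f(n)$ whenever $n\in\cA(x)$ and $L_0(n)$ is prime. Comparing local factors as in Lemma \ref{lem:singular}, we have $\E[\chi^{(b)}\chi_S]\le e_SV\Delta_b/\phi(\Delta_b)$, where $\Delta_b=aW\prod_{i\in S}|b-b_i|$. So \eqref{eq:Xi} gives
\begin{equation}\label{eq:outside}
\sum_b\E[\chi^{(b)}\chi_S]\ll e_SVH\log K\qquad(\#S\le4D).
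\end{equation}
Lemma \ref{lem:orth} now yields $\sum_b\E f_b^2\ll H(\log K)/\log x=o(1)$.

Also $\overline{f_b}\ll Z\chi^{(b)}2^{\omega_0}\overline f$, where $\omega_0$ counts all good primes dividing $L_0(n)$. Thus $\sum_b\E\overline{f_b}^{\,2}\le\sigma^{O(D)}$ by \eqref{eq:majorant} and \eqref{eq:outside}. The first estimate of Lemma \ref{lem:transfer} holds for $f_b^2$ with the same proof. The only change is that $L_0$ is also sifted by the primes dividing $B$, which Hypothesis \ref{hyp}(1) allows. Therefore $\sum_nN'(n)w_n\le\sum_b\sum_nf_b(n)^2=o(\#\cA(x))$. \qed

\section{An inequality for Poisson variables}\label{sec:poisson}
We discard the notation of the last three sections. Let $\ell,J$ be positive integers, and put $Z=e^{J\ell}$ and $\tau_\nu=e^{\nu/\ell}/Z$. Let $\xi=(\xi_{i,\nu})$, for $1\le i\le s$ and $0\le\nu<J\ell^2$, be an array of independent Poisson variables of mean $1/\ell$. In this section $\E$ denotes expectation. We give $\xi_{i,\nu}$ the degree $\tau_\nu$, and degrees of polynomials are understood in this weighted sense. Let $\mathcal Z(\xi)$ be the set of rows which are identically zero.

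\begin{prpstn}\label{prop:poisson}
Let $\eta>0$, let $\ell$ be large in terms of $\eta$, and let $J$ be large in terms of both. For every $s\ge0$, and every polynomial $w$ of degree at most $1$ which is non-negative on arrays of non-negative integers,
\[\E[w\,\#\mathcal Z]\le m_s\E w,\qquad m_s:=(1+\eta)\Bigl(\sqrt{s/Z}+\sqrt{\tfrac12e^{-\gamma}\log Z}\Bigr)^2.\]
\end{prpstn}

We write $d^*u=du/(\pi u^2)$ on $\mathbb R$. For $a,b>0$ we have
\begin{equation}\label{eq:cos}
\int(1-\cos au)\,d^*u=a,\qquad\int(1-\cos au)(1-\cos bu)\,d^*u=\min(a,b).
\end{equation}
A function of $u$ has \emph{type $d$} if it equals $\int e^{iut}\,d\mu(t)$ for a finite complex measure $\mu$ on $[-d,d]$. We begin with a single block of $\ell^2$ variables.

\begin{lmm}\label{lem:block}
Let $\mathsf P$ be the law of independent Poisson variables $\zeta_\nu$, $0\le\nu<\ell^2$, of mean $1/\ell$ and degree $e^{\nu/\ell}$. There are $\kappa=e^{-\gamma}\ell+O(1)$ and $\varepsilon_0(\ell)>0$ such that, for $0<\varepsilon\le\varepsilon_0$, there exist Markov kernels $\mathsf K_u$ and probability densities $Y_u$ with respect to $\mathsf P$, both even in $u$, with these properties.
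\begin{enumerate}
\item $\mathsf K_0$ is the identity, and $\mathsf K_u$ carries $Y_u\mathsf P$ to $\mathsf P$.
\item If $g$ is a monomial of degree $d$, then $u\mapsto\mathsf K_ug(\zeta)$ has type $d$. The corresponding measure has total variation $O_{\ell,d}(1+g(\zeta))$.
\item $|\log Y_u|\le\min(1,u^2)$, and for every $\zeta$,
\[\int\log Y_u(\zeta)\,d^*u\ge\varepsilon(e^\ell\one_{\zeta=0}-1)-\kappa\varepsilon^2/2.\]
\end{enumerate}
\end{lmm}
\begin{proof}
Define the Charlier polynomials by $\prod_\nu(1-y_\nu)^{\zeta_\nu}e^{y_\nu/\ell}=\sum_\ba C_\ba(\zeta)\mathbf y^\ba$, and put $\tau(\ba)=\sum_\nu a_\nu e^{\nu/\ell}$. They are orthogonal, with $\E C_\ba^2=\prod_\nu\ell^{-a_\nu}/a_\nu!$, and $C_\ba$ is orthogonal to all polynomials of degree less than $\tau(\ba)$. Taking every $y_\nu=1$ gives $e^\ell\one_{\zeta=0}-1=\sum_{\ba\ne0}C_\ba$ in $L^2$. Furthermore,
\[\sum_{\ba\ne0}\frac{\E C_\ba^2}{\tau(\ba)}=\int_0^\infty(e^{\Phi(t)}-1)\,dt,\qquad\Phi(t)=\frac1\ell\sum_\nu\exp(-te^{\nu/\ell}).\]
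We have $\Phi(t)\le\ell$ and $\Phi(t)\le e^{-t}/\ell+\int_t^\infty e^{-y}\,dy/y$, and the last integral is $-\gamma-\log t+O(t)$ for $t\le1$. Splitting the range at $e^{-\ell}$ and $1$ shows that the sum over $\ba$ is at most $e^{-\gamma}\ell+O(1)$.

Bounded functions are dense in every closed subspace of $L^2(\mathsf P)$ of finite codimension. Take a large finite set of indices $\ba\ne0$. For each, approximate $C_\ba$ closely by a bounded function $g_\ba$ orthogonal to the polynomials of degree less than $\tau(\ba)$. Put $g_0=e^\ell\one_{\zeta=0}-1-\sum g_\ba$, and redefine $\tau(0)=1$. Then $g_0$ is bounded, has mean zero, and is small in $L^2$. Summing over our finite set together with $0$, let
\[D_u=\sum_\ba\frac{1-\cos(\tau(\ba)u)}{\tau(\ba)}g_\ba.\]
By \eqref{eq:cos}, $\int D_u\,d^*u=e^\ell\one_{\zeta=0}-1$. If the approximations are close enough, then also
\[\int\E D_u^2\,d^*u=\sum_{\ba,\ba'}\frac{\E[g_\ba g_{\ba'}]}{\max(\tau(\ba),\tau(\ba'))}\le e^{-\gamma}\ell+O(1).\]

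Let $\beta_u=A(1-u^{-1}\sin u)$, with $A=A(\ell)$ so large that $|D_u|\le\beta_u/2$. This function has type $1$. Put
\[g^*=\int\bigl(\tfrac12D_u^2-\beta_uD_u\bigr)d^*u,\qquad D_u'=D_u+\varepsilon(1-\cos u)(g^*-\E g^*).\]
Then $g^*$ is bounded, $\E D_u'=0$, and $|D_u'|\le\beta_u$ for small $\varepsilon$. With $\delta_\zeta$ the point mass at $\zeta$, define
\[\mathsf K_u(\zeta,\cdot)=(1-\varepsilon\beta_u)\delta_\zeta+\varepsilon(\beta_u-D_u')\mathsf P,\qquad Y_u=1+\frac{\varepsilon D_u'}{1-\varepsilon\beta_u}.\]
Part (1) is immediate. Part (2) is trivial for $g=1$. Any other monomial has $d\ge1$, and is orthogonal to the $g_\ba$ with $\tau(\ba)>d$, so (2) holds for it too. Finally, Taylor's theorem gives
\[\log Y_u=\varepsilon D_u'+\varepsilon^2\bigl(\beta_uD_u-\tfrac12D_u^2\bigr)+O_\ell(\varepsilon^3\beta_u).\]
Its integral is $\varepsilon(e^\ell\one_{\zeta=0}-1)-\varepsilon^2\E g^*+O_\ell(\varepsilon^3)$. Since $2\E g^*=\int\E D_u^2\,d^*u$, part (3) follows.
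\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poisson}]
Adding a small constant and rescaling, we may assume that $\inf w>0$ and $\E w=1$. Split each row into $J$ consecutive blocks of length $\ell^2$, numbered from $0$. The degrees in block $j$ are $T_j=e^{j\ell}/Z$ times those in Lemma \ref{lem:block}. Say that a row is \emph{alive at $j$} if all its earlier blocks vanish. Let $N_j$ count such rows, and put $\Gamma_j=T_j\E[wN_j]$. Then $\Gamma_0=s/Z$ and $\Gamma_J=\E[w\,\#\mathcal Z]$.

Let $0<\varepsilon_j\le\varepsilon_0(\ell)$. Given $\xi$, apply $\mathsf K_{T_ju}$, with parameter $\varepsilon_j$, to block $j$ of every row of $\xi$ alive at $j$. Do this independently for all such blocks, and leave the others alone. Let $F_\xi(u)$ be the expected value of $w$ at the resulting array, and let $\mathbf Y_u(\xi)$ be the product of the corresponding densities $Y_{T_ju}$.

Suppose that $\xi$ is drawn with density $\mathbf Y_u$. Conditionally on all earlier input and output blocks, each output block has law $\mathsf P$, by Lemma \ref{lem:block}(1). Hence $\E[\mathbf Y_u(\xi)F_\xi(u)]=\E w=1$. Since $F_\xi(0)=w(\xi)$, Jensen's inequality for the density $w$ gives
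\begin{equation}\label{eq:entropy}
\E[w\log\mathbf Y_u]\le-\E\Bigl[w\log\frac{F_\xi(u)}{F_\xi(0)}\Bigr].
\end{equation}

For fixed $\xi$, the function $F=F_\xi$ is even and at least $\inf w$, and it has type $1$ by Lemma \ref{lem:block}(2). Thus $e^{iu}F(u)$ is bounded and holomorphic in the upper half-plane. Subharmonicity gives, for small $y>0$,
\[\log\frac{F(iy)}{F(0)}-y\le\frac y\pi\int\log\frac{F(u)}{F(0)}\,\frac{du}{u^2+y^2}.\]
The first term is $O(y^2)$ because $F$ is even. Dividing by $y$ and letting $y\to0$, we find that $\int\log(F(u)/F(0))\,d^*u\ge-1$.

We now integrate \eqref{eq:entropy} against $d^*u$. Both logarithms are bounded by $\min(1,u^2)$ times a polynomial in $\xi$, so Fubini's theorem applies. By Lemma \ref{lem:block}(3) we obtain
\[\sum_{j=0}^{J-1}\Bigl(\varepsilon_j(\Gamma_{j+1}-\Gamma_j)-\frac\kappa2\varepsilon_j^2\Gamma_j\Bigr)\le1.\]
Choose $\varepsilon_j=2/(\kappa(j+1+j_0))$ for $j\ge-1$, where $j_0=\sqrt{2J\Gamma_0/\kappa}+C(\ell)$ and $C(\ell)$ is large enough for Lemma \ref{lem:block} to apply. Then $\varepsilon_j+\kappa\varepsilon_j^2/2\le\varepsilon_{j-1}$, so the sum is at least $\varepsilon_{J-1}\Gamma_J-\varepsilon_{-1}\Gamma_0$. Therefore
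\[\Gamma_J\le\frac{\kappa(J+j_0)}2+\Bigl(1+\frac J{j_0}\Bigr)\Gamma_0\le\Bigl(\sqrt{\Gamma_0}+\sqrt{\kappa J/2}\Bigr)^2+O_\ell(1)\le m_s.\qedhere\]
\end{proof}

We need the dual form of the proposition. One should think of $S$ below as the set of $i$ for which $L_i(n)\in\cP$.

\begin{lmm}\label{lem:marking}
Let $0<\rho<1$, and suppose also that $J$ is large in terms of $\rho$. For $s\ge0$ and any integer $m\ge(1+2\eta)\rho m_s$, there is a bounded function $G_s(\xi,S)\ge0$, supported on $S\subseteq\mathcal Z(\xi)$ with $\#S\le m$, such that
\[\sum_{S\ni i}G_s(\xi,S)=\rho\one_{i\in\mathcal Z(\xi)},\qquad\E\sum_SG_s(\xi+\xi',S)=1\]
for every $i$ and every array $\xi'$ of non-negative integers with $\sum\tau_\nu\xi'_{i,\nu}\le1$.
\end{lmm}
\begin{proof}
Spread the mass $g(\xi)=\rho\max(1,\#\mathcal Z/m)$ uniformly over the subsets of $\mathcal Z$ of size $\min(\#\mathcal Z,m)$. This gives the first identity.

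Let $w$ be as in Proposition \ref{prop:poisson}, with $\E w=1$. Setting some rows to zero leaves a polynomial of the same kind in the remaining rows. By induction, the $a$th factorial moment of $\#\mathcal Z$ under the density $w$ is at most $m_s^a$. Hence $\E[w(1+\eta)^{\#\mathcal Z}]\le e^{\eta m_s}$, and
\[\E\bigl[w\,(\#\mathcal Z-(1+\eta)m_s)_+\bigr]\ll_\eta e^{\eta m_s}(1+\eta)^{-(1+\eta)m_s}.\]
The right side tends to zero as $J\to\infty$. Since
\[g\le\max\Bigl(\rho,\frac{1+\eta}{1+2\eta}\Bigr)+(\#\mathcal Z-(1+\eta)m_s)_+,\]
it follows that $\E[wg]<1$.

On the finite-dimensional space of polynomials of degree at most $1$, the functional $w\mapsto\E[w(1-g)]$ is thus strictly positive at every non-zero $w\ge0$. By separation, it lies in the interior of the convex cone generated by the point evaluations. So it equals $w\mapsto\E[wg']$ for a finitely supported $g'\ge0$. Add the mass $g'(\xi)$ at $S=\emptyset$. Then $\E[w\sum_SG_s]=\E w$ for all $w$ of degree at most $1$. The choice $w=\prod_{i,\nu}\ell^{\xi'_{i,\nu}}\,\xi'_{i,\nu}!\binom{\xi_{i,\nu}}{\xi'_{i,\nu}}$ gives the second identity.
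\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
Here $K$ is fixed and $x\to\infty$. We shall use the following form of Brun's pure sieve.

\begin{lmm}\label{lem:compare}
Let $\mu,\mu'$ be non-negative measures on a product of finite sets indexed by primes $p\le x^2$, each set containing a point $0$. Suppose that $\mu'$ is a multiple, by a factor of at most $x$, of a product probability measure with at most $(\log x)^{3/2}$ non-zero coordinates on average. Suppose that the marginals of $\mu$ and $\mu'$ on any set of at most $l_0=\lceil\log^2x\rceil$ coordinates differ by at most $\exp(-\log^4x)$ in total variation. Then $\mu$ and $\mu'$ differ by $O(x^{-10})$ in total variation.
\end{lmm}
\begin{proof}
Let $|g|\le1$. For a set $U$ of coordinates, put $g_U(y)=\sum_{U'\subseteq U}(-1)^{\#(U\setminus U')}g(y_{U'})$, where $y_{U'}$ is $y$ with the coordinates outside $U'$ set to $0$. Then $g=\sum_Ug_U$ and $|g_U|\le2^{\#U}$, and $g_U(y)=0$ if a coordinate in $U$ vanishes. If $y$ has $h$ non-zero coordinates, it follows that
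\[\Bigl|g(y)-\sum_{\#U<l_0}g_U(y)\Bigr|\le3^{l_0}\binom h{l_0},\]
since the left side is zero for $h<l_0$, and $\binom hj\le\binom h{l_0}\binom{l_0}j$ for $j\le l_0\le h$. The truncated sum and the right side each consist of $\exp(O(\log^3x))$ functions of at most $l_0$ coordinates, bounded by $3^{l_0}$. So their integrals against $\mu$ and $\mu'$ agree to within $O(x^{-10})$. The $\mu'$-integral of the right side is at most $x\,3^{l_0}(\log x)^{3l_0/2}/l_0!\ll x^{-10}$.
\end{proof}

\subsection*{Parameters}
Let $\eta$ be small in terms of $\epsilon$, and put $\rho=(1+\eta)e^\gamma\theta\delta<1$. Take $\ell$ as in Proposition \ref{prop:poisson}, and let $J$ be least with $Z=e^{J\ell}\ge K^{1+\eta}$. Put $Q=x^\theta$, $z=Q^{1/Z}$ and
\[l=\lceil Z\rceil,\qquad s_0=\lceil(1+3\eta)\theta^{-1}\lambda Z\log l\rceil+2l,\qquad m=\lceil(1+2\eta)\rho m_{s_0}\rceil.\]
Then $m\le(1+\epsilon)\delta M$ for large $K$, and $s_0$ is bounded independently of $x$. Also put
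\begin{gather*}
W=\prod_{p\le\log^3x}p,\qquad U=\exp(\log^5x),\\
X=\exp(\log^{14}x),\qquad A=X\exp(-\log^6x).
\end{gather*}

We restrict to those $x$ for which
\begin{equation}\label{eq:PNT}
\sum_{\substack{p\le t\\p\equiv a\ (q)}}\log p=\frac t{\phi(q)}+O\bigl(X\exp(-c\log^7x)\bigr)
\end{equation}
whenever $t\le3X$, $q\le\exp(\log^6x)$ and $(a,q)=1$. There are infinitely many such $x$. Indeed, by the Landau--Page theorem, the primitive characters of conductor up to $\exp(\log^7x)$ have at most one real zero $\beta>1-c_0/\log^7x$ between them. If $(1-\beta)\log^7x<c_0/2$, increase $x$ until this first fails. Then $\beta$ is still the only such zero, and \eqref{eq:PNT} follows from \cite[Chapters 14 and 20]{Davenport}.

\subsection*{The linear functions}
We first fix reduced residues $h_1,\dots,h_k$ modulo $W$ such that
\begin{gather}
\sum_{j\ne i}\Xi\bigl((h_i-h_j,W)\bigr)\le2k\qquad(1\le i\le k),\label{eq:h1}\\
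l!\sum_{\#S=l}\prod_{p\mid W}\Bigl(1-\frac{\omega_S(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-l}\le\bigl((1+\eta)ke^\gamma\log l\bigr)^l,\label{eq:h2}
\end{gather}
where $\omega_S(p)=\#\{h_j\bmod p:j\in S\}$. Independent uniform choices usually work. Given $h_i$, the terms of \eqref{eq:h1} are independent, with mean $1+O(1/K)$ and variance $O(1/K)$. So \eqref{eq:h1} fails with total probability $O(1/K)$. In \eqref{eq:h2}, the factor at $p$ has mean at most $1-1/p+p^{-1}(1-1/p)^{-l}$. This is at most $(1-1/p)^{-l}$, and it is $1+O(l/p^2)$ for $p>l$. Mertens' theorem and Markov's inequality now give \eqref{eq:h2} with probability at least $1/2$.

Now choose $a_j\equiv1\pmod W$ in $[1,A]$ and $b_j\equiv h_j\pmod W$ in $(X,2X]$, uniformly and independently. Put $L_j(t)=a_jt+b_j$ and $\Delta=\prod_ia_i\prod_{i<j}|a_ib_j-a_jb_i|$. A prime $p\in(\log^3x,x]$ divides $\Delta$ with probability $O(k^2/p)$. Given $a_j$, a prime dividing it divides $b_j$ with probability $O(1/p)$. Also, a non-zero integer up to $X^{O(k^2)}$ has only $(\log x)^{O(1)}$ prime factors. So with probability $1-o(1)$ we have
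\begin{equation}\label{eq:goodL}
(a_j,b_j)=1,\qquad|b_i-b_j|>3xUA\quad(i\ne j),\qquad\sum_{p\mid\Delta,\ p\nmid W}\frac1p=o(1).
\end{equation}
In that case the $L_j$ form an admissible set. By \eqref{eq:Xi} and \eqref{eq:h1}, the sums in the definition of regularity are then $O(k\log k)$ if $k=K$, and in general $O(k\log K)$, with an absolute constant. From now on implied constants may depend on $K$.

\subsection*{A periodic example}
For an integer $t$, let $T(t)$ be the set of $j$ such that $L_j(t)$ has no prime factor up to $z$. For $j\in T$, let $\xi_{j,\nu}(t)$ count the primes in $(Q^{\tau_\nu},Q^{\tau_{\nu+1}}]$ dividing $L_j(t)$. Thus $\mathcal Z$ is the set of $j$ for which $L_j(t)$ has no prime factor up to $Q$. For $S\subseteq\mathcal Z$ put
\[G(t,S)=\begin{cases}G_{\#T}(\xi,S),&\#T\le s_0,\\
\rho^{\#S}(1-\rho)^{\#\mathcal Z-\#S},&s_0<\#T\le\sqrt{\log x},\\
\one_{S=\emptyset},&\#T>\sqrt{\log x},\end{cases}\]
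and put $G(t,S)=0$ for other $S$. Then $\sum_SG(t,S)\ll1$. With $V=\prod_{p\le Q}(1-1/p)$, let
\[\vartheta(n)=V\one_{n\text{ prime}}\log n,\qquad\vartheta^*(n)=V\frac P{\phi(P)}\one_{(n,P)=1}.\]
Let $\mathcal S_0$ be the family of all $S$, let $\mathcal S_i=\{S:i\in S\}$ for $1\le i\le k$, and let $\mathcal S_\infty=\{S:\#S>m\}$. For each of these $k+2$ families define
\[F_i(t)=\sum_{S\in\mathcal S_i}G(t,S)\prod_{j\in S}\vartheta(L_j(t)),\]
and define $F_i^*$ in the same way with $\vartheta^*$. Only sets with $\#S\le\sqrt{\log x}$ occur, so all these functions are bounded by a number $M_0=x^{o(1)}$ for $1\le t\le3xU$.

Assume \eqref{eq:goodL}. For $q\le Q$, let $\mu_i(q,c)$ be the mean of the periodic function $F_i^*$ over $t\equiv c\pmod q$. Put $\mathcal E=\exp(-(\log x)^{9/20})$. We claim that
\begin{align}
\mu_0(q,c)&=1+O(\mathcal E)\quad\text{if $(q,\Delta)$ has no prime factor above $z$},\label{eq:mu0}\\
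\mu_i(q,c)&=\one_{(L_i(c),q)=1}\frac{\rho q}{\phi_{L_i}(q)}\prod_{\substack{p\le Q\\p\nmid a_i}}\Bigl(1-\frac1p\Bigr)+O(\mathcal E)\quad(1\le i\le k),\label{eq:mui}\\
\mu_\infty(q,c)&\ll(\lambda\log\log x)^{s_0},\qquad\mu_\infty(1,0)\le\tfrac12\min(1/2,\lambda)^K,\label{eq:muinf}
\end{align}
and that $\mu_0(q,c)\ll1$ always.

Averaging over the residues modulo the primes in $(Q,x^2]$ replaces $\prod_{j\in S}\vartheta^*(L_j(t))$ by $1+O(Q^{-1/2})$. So it suffices to average $\sum_SG(t,S)$. For \eqref{eq:mu0}, condition also on the residues modulo the primes up to $z$. This fixes $T$, and we may assume that $\#T\le s_0$. The primes dividing $q$ contribute a fixed array $\xi'$ with $\sum\tau_\nu\xi'_{j,\nu}\le(\log q)/\log Q\le1$. Independently, each $p\nmid q\Delta$ divides at most one $L_j(t)$, and divides each with probability $1/p$. By Poisson approximation and the prime number theorem, the law of $\xi-\xi'$ is within $O(\mathcal E)$ in total variation of the law in Section \ref{sec:poisson}. Lemma \ref{lem:marking} gives \eqref{eq:mu0}.

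Sifting only by the primes not dividing $q\Delta$, we find for every $r\ge1$ that
\[\Pr\bigl(\#T\ge r\mid t\equiv c\ (\mathrm{mod}\ q)\bigr)\le O(\lambda\log\log x)^r/r!.\]
With $r=\lceil\sqrt{\log x}\rceil$ this gives \eqref{eq:mui}, since $\sum_{S\ni i}G(t,S)=\rho\one_{i\in\mathcal Z}$ unless $\#T>\sqrt{\log x}$. With $r=s_0$ it gives the first bound in \eqref{eq:muinf}, since $F_\infty^*$ vanishes when $\#T\le s_0$. Finally, \eqref{eq:h2} and \eqref{eq:goodL} bound the $l$th factorial moment of $\#T$, and show that
\[\Pr(\#T>s_0)\le\Bigl(\frac{(1+2\eta)\lambda Z\log l}{\theta(s_0-l)}\Bigr)^l\le\min\Bigl(\frac{1+2\eta}{1+3\eta},\frac{2\lambda\log l}\theta\Bigr)^l.\]
As $l\ge K^{1+\eta}$, this is at most $\frac14\min(1/2,\lambda)^K$. The claim follows.

\subsection*{Passing to primes}
Choose integers $u,v\in[1,U]$ uniformly, subject to $(u,P)=1$. Our final set $\cL$ consists of the functions $n\mapsto L_j(un+v)$. With probability $1-o(1)$, \eqref{eq:goodL} holds and no prime factor of $u$ divides any $L_j(v)$. Then $\cL$ is admissible and $K$-regular, and its coefficients are at most $3X$. The values $L_j(un+v)$, for $j\le k$ and $n\in[x,2x)$, are all distinct.

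Independently for each $n\in[x,2x)$, select at most one set $S$, taking $S$ with probability $M_0^{-1}G(un+v,S)\prod_{j\in S}\vartheta(L_j(un+v))$. If $S$ is selected, put $n$ in $\cA$ and put the primes $L_j(un+v)$, $j\in S$, in $\cP$. Then $N(n)=\#S$. Let $I=\{n\in[x,2x):n\equiv c\pmod q\}$, and let $C_i(q,c)$ count the $n\in I$ for which a set in $\mathcal S_i$ is selected. We claim that, for $q\le Q$, the quantity
\[R_i(q,c)=M_0C_i(q,c)-\frac xq\mu_i(q,uc+v)\]
has mean square at most $x^{1+o(1)}/q$ over all our random choices, restricted to the event \eqref{eq:goodL}. We make three comparisons.

First, by independence, $M_0C_i(q,c)-\sum_{n\in I}F_i(un+v)$ has mean square at most $M_0^2\#I$.

Secondly, we compare $F_i$ with $F_i^*$, fixing $u,v$ and averaging over all the $a_j,b_j$. Let $1\le t<t'\le3xU$ and $h=t'-t$, and consider one random function $L(t)=at+b$. Take $d=Wd'$, where $d'\mid P/W$ has at most $l_0$ prime factors, and restrict $(a,b)$ to a residue class modulo $d$. We use $a$ and $L(t)$ as variables. Up to a proportion $O(xUA/X)$ of the pairs, $L(t)$ ranges over a progression in $(X,2X]$ independently of $a$. Given $L(t)$, the number $L(t')=L(t)+ah$ ranges over a progression of modulus $dh$. Two applications of \eqref{eq:PNT} show that the mean of $\vartheta(L(t))\vartheta(L(t'))$ over the class is
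\[V^2\frac d{\phi(d)}\frac{dh}{\phi(dh)}\one_{(L(t)L(t'),d)=1}+O\bigl(\exp(-\log^5x)\bigr).\]
The main term is the mean of $\vartheta^*(L(t))\vartheta^*(L(t'))$ over the corresponding $(a,b)$ modulo $P$, multiplied by the constant $\prod_{p\mid h,\,p>x^2}p/(p-1)=1+O(x^{-2+o(1)})$. The analogous statements with one factor $\vartheta$, or none, hold without this constant.

Apply Lemma \ref{lem:compare}, with the coordinate at $p\nmid W$ recording which of $L(t),L(t')$ are divisible by $p$. Weight each of the two values by $1$, $\vartheta$ or $\vartheta^*$. The lemma shows that the weighted law of $((L(t),P),(L(t'),P))$ changes by at most $x^{-2+o(1)}$ in total variation when $\vartheta$ is replaced by $\vartheta^*$. (Note that $\vartheta^*$ is a bounded function of these greatest common divisors.) Now $G$ is also a bounded function of such greatest common divisors, the $L_j$ are independent, and only $x^{o(1)}$ sets $S$ occur, each of size at most $\sqrt{\log x}$. So the four terms in $(F_i-F_i^*)(t)\,(F_i-F_i^*)(t')$ have means which cancel to within $x^{-2+o(1)}$. Consequently $\sum_{n\in I}(F_i-F_i^*)(un+v)$ has mean square at most $x^{o(1)}\#I$.

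Thirdly, fix the $L_j$ satisfying \eqref{eq:goodL}, put $g(t)=F_i^*(t)-\mu_i(q,t)$, and average $|\sum_{n\in I}g(un+v)|^2$ over $u,v$. We expand the square and apply Lemma \ref{lem:compare}, with the coordinate at $p$ recording which of $u$, $L_j(un+v)$, $L_j(un'+v)$ are divisible by $p$. At the cost of an error $O(1)$, we may therefore take $u$ to be a uniform unit and $v$ a uniform residue modulo $P$. The mean square is then
\[\sum_{\alpha\in P^{-1}\mathbb Z/\mathbb Z}|\widehat g(\alpha)|^2\ \frac1{\phi(P)}\sum_u\Bigl|\sum_{n\in I}e^{2\pi iun\alpha}\Bigr|^2.\]
Here $\widehat g(\alpha)=0$ unless $q\alpha$ has exact denominator $r>1$. In that case the average over $u$ is at most
\[\frac1{\phi(r)}\sum_{a=1}^{r-1}\Bigl|\sum_{j=1}^{\#I}e^{2\pi iaj/r}\Bigr|^2\le\frac r{\phi(r)}\#I\ll\#I\log x.\]
By Parseval's identity the mean square is again at most $x^{o(1)}\#I$. This proves the claim.

\subsection*{Conclusion}
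By Markov's inequality, we can fix our choices so that $\cL$ has the properties above and $\sum_i\sum_{q\le Q}\sum_cR_i(q,c)^2\le x^{1+\theta+o(1)}$. Then
\[\max_{q,c}|R_i(q,c)|\le x^{(1+\theta)/2+o(1)},\qquad\sum_{q\le Q}\max_c|R_i(q,c)|\le x^{1/2+\theta+o(1)}.\]
The moduli excluded in \eqref{eq:mu0} have sum of reciprocals at most $(\log x)^{O(1)}/z$. Since $\theta<1/2$, \eqref{eq:mu0} and \eqref{eq:mui} give Hypothesis \ref{hyp} with exponent $(\log x)^{3/7}$. They also give $\#\cA(x)\sim x/M_0$ and $\#\cP_{L,\cA}(x)\sim(1+\eta)\delta\#\cA(x)/\log x$ for each $L\in\cL$. As $\phi(a_ju)\sim a_ju$, this proves \eqref{eq:density}. If $\theta<1/3$, then $|R_0(q,c)|\le x/Q$, which gives \eqref{eq:third}. This proves part (1).

Part (2) follows from the second bound in \eqref{eq:muinf}, since $m\le(1+\epsilon)\delta M$. If $k\le(\log x)^{1-\epsilon}$, then the first bound in \eqref{eq:muinf} and the inequality $s_0\ge K^{1+\eta}$ give
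\[\sum_{q\le Q}\max_cC_\infty(q,c)\le\frac{\#\cA(x)}{(\log x)^{K+3}}.\]
Deleting any of the $n$ with $N(n)>m$ therefore changes the sums in Hypothesis \ref{hyp} by $o(\#\cA(x)/(\log x)^K)$, and it preserves \eqref{eq:density}. This proves part (3). \qed

\end{document}
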